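\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bw}{\bigwedge\nolimits}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}
\newtheorem*{thm1}{Theorem}
\newtheorem*{cor1}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Asymptotic syzygies of secant varieties in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Under a very positive embedding, a smooth projective variety of dimension $n$ has a Betti table in which almost every entry of the rows $1,\ldots,n$ is nonzero. We prove that for the secant variety swept out by the spans of $k$ points, the same holds for the rows $k,\ldots,kn$. For all secant varieties of surfaces, and for the variety of secant lines in any dimension, we also find the order of growth of the column where each of these rows begins. These results answer a question of Choi, Lacini, Park and Sheridan \cite[Question 7.13]{CLPS}.

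To be precise, let $X$ be a smooth irreducible complex projective variety of dimension $n\geq1$, and put $L_d=dA+P$, with $A$ an ample divisor and $P$ an arbitrary one. For large $d$, the space $V=H^0(X,L_d)$ embeds $X$ in a projective space of dimension $r_d\in\Theta(d^n)$. Let $\sigma_k$ be the closure of the union of the spans of $k$ points of $X$, so that $\sigma_1=X$, and let $I_k\subset S=\Sym V$ be its ideal. The entry in row $q$ and column $p$ of its Betti table is the dimension of
$$K_{p,q}(k;d):=\operatorname{Tor}^S_p(S/I_k,\C)_{p+q}.$$
Since $I_k$ contains no form of degree at most $k$, the rows $1,\ldots,k-1$ are zero. The following is known about the others as $d$ grows.
\begin{enumerate}[a)]
\item Let $k=1$ and $1\leq q\leq n$. Ein and Lazarsfeld \cite{EL} proved nonvanishing for $C_1d^{q-1}\leq p\leq r_d-C_2d^{n-1}$. Park improved the upper bound to $r_d-C_2d^{n-q}$ in \cite{P2}, and proved their conjecture that the groups vanish for $p\leq cd^{q-1}$ in \cite{P1}.
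\item Let $n=1$. Ein, Niu and Park \cite{ENP} showed that the resolution of $I_k$ is linear except for boundedly many final steps. Choe, Kwak and Park \cite{CKP} determined the shape of the rest.
\item When $n\geq2$ and $k\geq2$, the literature concerns the beginning of the resolution. For surfaces, and for small $k$ in any dimension, it is shown in \cite{CLPS} that any fixed number of steps eventually become linear. See \cite{AP} for the equations, and \cite{CP}, \cite{L} for effective results.
\end{enumerate}
The question in \cite{CLPS} asks whether the asymptotic picture of a) and b) persists for secant varieties in higher dimension. Our main result (Theorem \ref{nonvan}) needs no assumption on $n$ or $k$.

\begin{thm1}
Fix $k\geq1$ and $k\leq q\leq kn$. There are $C_1,C_2>0$ such that for all large $d$,
$$K_{p,q}(k;d)\neq0\quad\text{whenever}\quad C_1\,d^{\lceil q/k\rceil-1}\leq p\leq r_d-C_2\,d^{\,n-\lfloor q/k\rfloor}.$$
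\end{thm1}

The second result (Theorem \ref{van}) shows that the exponent on the left is the right one.

\begin{thm1}
Assume that $n\leq2$ or $k\leq2$, and fix $q>k$. There is $c>0$ such that for all large $d$,
$$K_{p,q}(k;d)=0\quad\text{whenever}\quad p\leq c\,d^{\lceil q/k\rceil-1}.$$
\end{thm1}

Thus, after the linear strand, the rows appear $k$ at a time. Since $r_d\in\Theta(d^n)$, the two theorems combine to give:

\begin{cor1}
Assume that $n\leq2$ or $k\leq2$. Then as $d$ grows:
\begin{enumerate}[i)]
\item For $k\leq q\leq kn$, the least $p$ with $K_{p,q}(k;d)\neq0$ is in $\Theta(d^{\lceil q/k\rceil-1})$.
\item The proportion of $p\in[0,r_d]$ with $K_{p,q}(k;d)\neq0$ tends to $1$ if and only if $k\leq q\leq kn$.
\end{enumerate}
\end{cor1}

For the first theorem, we place $S/I_k$ inside the $k$-th tensor power of the section ring of $X$. In a fixed degree it contains all symmetric sections that vanish to a fixed order along the diagonals of $X^k$, and we use nothing else about it. We write down a Koszul cycle with such coefficients and detect it by residues. Explicit cycles were used for $k=1$ by Ein, Erman and Lazarsfeld \cite{EEL}. When $k$ does not divide $q$ there is a new difficulty: two subvarieties that one would like to be disjoint have complementary dimensions. We deal with their intersection by an interpolation result in the plane.

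For the second theorem, the results of \cite{CLPS} move the problem to a kernel bundle on the Hilbert scheme of points. We show that this bundle differs by an object of bounded size from a complex on a product of projective lines. That complex is analyzed by viewing projective space as a symmetric power of $\P^1$, an idea due to Park \cite{P1}.

Section 1 collects the facts that we quote. Section 2 contains the interpolation result. Sections 3 and 4 prove the two theorems, and are independent of each other.

\section{Notation and facts}

\paragraph{1.} We write $L=L_d$ and use additive notation for line bundles on $X$. The integer $d$ is always large compared with any data that do not depend on it. The value of a section at a point is taken in a fixed trivialization. The union of the diagonals of $X^k$ is $\Delta$, and $X^{(k)}$ is the symmetric product.

\paragraph{2.} For a graded $S$-module $N$, the group $K_{p,q}(N)=\operatorname{Tor}_p^S(N,\C)_{p+q}$ is the homology of the Koszul complex $(\bw^\bullet V\otimes N,\partial)$ at $\bw^pV\otimes N_q$. If $N^*$ is the graded dual module, then the two Koszul differentials are adjoint up to sign for the pairing
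$$\big(\bw^pV\otimes N_q\big)\times\big(\bw^{\dim V-p}V\otimes N_q^*\big)\to\det V.$$
So a cycle that pairs nontrivially with a cycle is not a boundary. For a subspace $U\subset V$, we also write $\det U$ for a generator of its top exterior power.

\paragraph{3.} From now on $R=\bigoplus_{i\geq0}H^0(X,iL)$ and $N=R^{\otimes k}$, with $v\in V$ acting as the sum of the multiplications by $v$ in the $k$ factors. The cone over $\sigma_k$ is the closure of the image of the addition map $(\operatorname{Spec}R)^k\to V^*$. Hence $S/I_k$ is the subalgebra of $N$ generated by $V$.

\paragraph{4.} Let $s_0,\ldots,s_n$ be sections of ample line bundles $\mathcal L_0,\ldots,\mathcal L_n$ on $X$, without common zero. For $\psi\in H^0(K_X+\sum\mathcal L_i)$, the \textit{residue} $\Res[\psi\,|\,s_0,\ldots,s_n]$ is the trace of the \v Cech class $\psi/(s_0\cdots s_n)\in H^n(X,K_X)$. It is zero if some $s_i$ divides $\psi$, and a factor common to $\psi$ and one $s_i$ may be cancelled.

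Suppose that the sequence is $(f,h)$, where $f$ has $m\geq1$ terms and $h$ cuts out a reduced scheme $Y$ of dimension $m-1$. By adjunction, the residue is up to sign the trace of $\psi|_Y/\prod f_i\in H^{m-1}(Y,\omega_Y)$. In particular it depends only on $\psi|_Y$. Now fix $h$ and a very ample $H$, and assume that $f_i\in H^0(aH)$ with $a$ large. Then for each $x\in Y$ there is $\kappa\in H^0(X,(ma-1)H)$ such that
\begin{equation}\label{eval}
\Res[\kappa\psi\,|\,f,h]=\psi(x)
\end{equation}
for all $\psi$ for which the left side is defined. Indeed, by the Koszul complex of $f$ on $Y$ and Serre vanishing, the classes $\kappa/\prod f_i$ fill $H^{m-1}(Y,\O_Y(-H))=H^0(Y,\omega_Y(H))^*$.

\paragraph{5.} We use the following case of a theorem of Ellia and Peskine \cite[Cor. 2]{EP}. Consider $z$ distinct points in $\P^2$, and let $\tau$ be the largest degree in which they fail to impose independent conditions. If $s$ is a positive integer with $s^2\leq z$ and $\tau>s-3+z/s$, then for some $0<\nu<s$, a curve of degree $\nu$ contains at least $\nu(\tau-\nu+3)$ of the points.

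\paragraph{6.} Tensor products and pullbacks of complexes are derived, and $D^{\leq a}$ denotes the complexes with no cohomology sheaves in degrees above $a$. A complex is \textit{built from} some objects if it is a finite iterated extension of them. For a perfect complex $Q$ on a projective scheme over $\C$, we let $\bw^aQ$ be the alternating summand of $Q^{\otimes a}$. Then $\bw^a(Q[1])=(\Sym^aQ)[a]$. For a triangle $Q'\to Q\to Q''$, the complex $\bw^pQ$ is built from the $\bw^{p-a}Q'\otimes\bw^aQ''$. One sees this by representing the triangle by a short exact sequence of complexes of vector bundles.

\paragraph{7.} Assume that $n\leq2$ or $k\leq2$. Let $X^{[k]}$ be the Hilbert scheme of points, $\Xi\subset X^{[k]}\times X$ the universal family, and $\chi:X^{[k]}\to X^{(k)}$ the Hilbert--Chow map. Put
$$E=\pr_*(\O_\Xi\otimes L),\qquad M=\ker(V\otimes\O\to E),\qquad \mathcal A=\chi^*L^{(k)}\otimes(\det\pr_*\O_\Xi)^{\otimes2},$$
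where $L^{(k)}$ is the descent of $L^{\boxtimes k}$. For large $d$, the following hold by \cite{CLPS}. (For $k=1$ they are classical, with $I_0$ the irrelevant ideal.)
\begin{enumerate}[i)]
\item There is an isomorphism of graded $S$-modules $I_{k-1}/I_k\simeq\bigoplus_{i\geq k}H^0(X^{[k]},\Sym^{i-k}E\otimes\mathcal A)$. This combines the projective normality of $\sigma_k$ (their Theorem A) with their identification of $\I_{\sigma_{k-1}/\sigma_k}$ as the direct image of $\O_{\P(E)}(-k)\otimes\mathcal A$.
\item For each fixed $a\geq0$, we have $H^i(X^{[k]},\bw^aM\otimes\mathcal A)=0$ for $i>0$. This is their Main Vanishing Theorem.
\end{enumerate}

\section{Interpolation near a plane curve}

In this section we cut a plane curve by many parallel lines, and let the intersection points move independently along these lines. We look for a curve of low degree that follows the points as they move.

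Let $\varphi\in\C[\lambda,\zeta]$ be irreducible of degree $\mu$, with coefficient $1$ at $\zeta^\mu$. We consider finite sets $B\subset\C$ such that $\varphi(v,\zeta)$ has simple roots for every $v\in B$. Put $\Pi_B=\prod_{v\in B}(\lambda-v)$, and let $D_B$ be the set of the $\mu|B|$ common zeros $u=(\lambda_u,\zeta_u)$ of $\varphi$ and $\Pi_B$. Let $(\O_B,\m)$ be the local ring at the origin of the affine space with coordinates $\varepsilon_u$, for $u\in D_B$. The moving points are
$$y_u=(\lambda_u,\ \zeta_u+\varepsilon_u).$$

\begin{prop}\label{interp}
Fix $c\geq1$. There are a set $B$, which may be chosen to avoid any given finite set, and a polynomial $F\in\O_B[\lambda,\zeta]$ of degree at most $|B|-c$, such that $F(y_u)=0$ for all $u\in D_B$ and $F\not\equiv0$ modulo $\m$.
\end{prop}

\begin{proof}
Let $\mathcal M_B$ be the cokernel of the map $\O_B[\lambda,\zeta]_{\leq|B|-c}\to\O_B^{D_B}$ given by evaluation at the $y_u$. Its support is the germ of the locus where the $y_u$ fail to impose independent conditions in degree $|B|-c$. Put $\eta=\mu(c+\mu)+1$.

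\paragraph{The support.} Let $|B|$ be large, and let $\varepsilon$ be a point of the support near the origin. By Fact 5 with $s=\mu+1$, a curve of some degree $\nu\leq\mu$ contains at least $\nu(|B|-c-\mu)>\mu^2$ of the $y_u$. The condition that more than $\mu^2$ of the $y_u$ lie on a curve of degree at most $\mu$ with no term $\zeta^\mu$ is closed in $\varepsilon$, and it fails at the origin by B\'ezout's theorem. Hence $\nu=\mu$, and our curve has an equation $\varphi'$ with coefficient $1$ at $\zeta^\mu$. It misses fewer than $\eta$ of the $y_u$.

\paragraph{The annihilator.} Fix a large set $B_0$ containing $\eta$ disjoint subsets of size $\mu+1$. For each of these subsets, take the polynomial of degree at most $\mu$ in $\lambda$ whose restriction to each line $\lambda=v$ of the subset is $\prod_{\lambda_u=v}(\zeta-\zeta_u-\varepsilon_u)$. It is congruent to $\varphi$ modulo $\m$. Let $g\in\O_{B_0}[\lambda,\zeta]$ be the product of these $\eta$ polynomials.

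Let $B'=B_0\sqcup\{v_1,\ldots,v_\eta\}$, and take $u_i\in D_{\{v_i\}}$. At a point of the support of $\mathcal M_{B'}$, the curve $\varphi'=0$ contains all the points belonging to one of the subsets, so $\varphi'$ is a factor of $g$. It also contains one of the $y_{u_i}$. Thus $\prod_ig(y_{u_i})$ vanishes on the support, and it lies in $\m$. After replacing $g$ by a power, we have
\begin{equation}\label{ann}
\prod_{i=1}^\eta g(y_{u_i})\in\m\cdot\operatorname{Ann}\mathcal M_{B'}\quad\text{for all choices of the }u_i.
\end{equation}
We choose all further values $v$ from an infinite set that is algebraically independent over the field generated by the coefficients of $\varphi$ and the coordinates of $D_{B_0}$. Any two sequences $(v_1,\ldots,v_\eta)$ are then conjugate under an automorphism of $\C$ over this field. So one power of $g$ works for all of them.

\paragraph{The construction.} Let $B=B_0\sqcup B_1\sqcup\ldots\sqcup B_\eta$, where $|B_i|=\beta$ for $i\geq1$. Lagrange interpolation gives polynomials
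$$Q_i=\sum_{u\in D_{B_i}}g(y_u)\,l_u(\zeta)\,\Pi_{B_i\setminus\{\lambda_u\}},\qquad l_u\in\O_{\{\lambda_u\}}[\zeta],\quad\deg l_u<\mu,$$
with $Q_i(y_u)=g(y_u)$ for $u\in D_{B_i}$. Then $\Pi_{B_0}\prod_{i=1}^\eta(g-Q_i)$ vanishes at every $y_u$, and is congruent modulo $\m$ to $\Pi_{B_0}g^\eta\not\equiv0$. Expand the product over $i$. A term with at least one factor $g$ has degree at most $|B|-\beta+\eta(\mu+\deg g)$, which is at most $|B|-c$ for large $\beta$. The remaining term $\pm\Pi_{B_0}\prod Q_i$ is a sum of expressions
$$\prod_ig(y_{u_i})\cdot\psi\cdot\Pi_{B\setminus B'},$$
with $B'$ as above and $\psi\in\O_{B'}[\lambda,\zeta]$. By \eqref{ann}, we can replace $\prod_ig(y_{u_i})\cdot\psi$ by a polynomial of degree at most $|B'|-c$, with coefficients in $\m$, that has the same values at the $y_u$ for $u\in D_{B'}$. These replacements change neither the values of the whole sum at the $y_u$ for $u\in D_B$, nor its reduction modulo $\m$. The result is $F$.
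\end{proof}

\begin{rmk}
For $c\geq2$, the complete intersection $D_B$ does not impose independent conditions in degree $|B|-c$. This is why $F$ cannot be obtained from Cramer's rule.
\end{rmk}

\section{Asymptotic nonvanishing}

Here $n$ and $k$ are arbitrary. The section is devoted to the proof of the following:

\begin{thm}\label{nonvan}
Fix $k\leq q\leq kn$. There are $C_1,C_2>0$ such that for large $d$, the map $K_{p,q}(k;d)\to K_{p,q}(N)$ is nonzero whenever
$$C_1\,d^{\lceil q/k\rceil-1}\leq p\leq r_d-C_2\,d^{\,n-\lfloor q/k\rfloor}.$$
\end{thm}

\subsection{$S/I_k$ via $R^{\otimes k}$}

We first produce elements of $S/I_k$. The symmetric group $\mathfrak S_k$ acts $S$-linearly on $N$.

\begin{lem}\label{descent}
There is $e\geq1$ with the following property for large $d$. If $q_1,\ldots,q_k$ are positive with sum $q$, and $\phi\in H^0(X^k,\I_\Delta^e\otimes(q_1L\boxtimes\cdots\boxtimes q_kL))\subset N_q$, then $\sum_{\sigma\in\mathfrak S_k}\sigma\phi$ lies in $S/I_k$.
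\end{lem}

\begin{proof}
A map $\pi:\{1,\ldots,q\}\to\{1,\ldots,k\}$ defines $\delta_\pi:X^k\to X^q$ by $x\mapsto(x_{\pi(i)})_i$. The multiplication $V^{\otimes q}\to N_q$ is $\sum_\pi\delta_\pi^*$. Let $Z$ be the reduced union of the images of the $\delta_\pi$, and choose $\pi_0$ with fibers of sizes $q_1,\ldots,q_k$. Then $\delta_{\pi_0}$ identifies $X^k$ with a component of $Z$, which meets the other components inside $\Delta$. So for $e$ large, independent of $d$, the section $\phi$ extends by zero to $Z$. By Serre vanishing it lifts to $\tilde\phi\in V^{\otimes q}$. If $\pi\notin\mathfrak S_k\pi_0$, then the image of $\delta_\pi$ lies in another component or in $\delta_{\pi_0}(\Delta)$, so $\delta_\pi^*\tilde\phi=0$. Hence $\tilde\phi$ maps to $\sum\sigma\phi$.
\end{proof}

\subsection{Choices independent of $d$}

Write $q=km+t$ with $0\leq t<k$. Then $1\leq m\leq n$, and $m<n$ if $t>0$. Our cycle will have degree $m+1$ in the first $t$ factors of $N$ and degree $m$ in the others.

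Fix a very ample $H$ that separates any $k$ distinct points, and such that $K_X+H$ and $\I_\Delta^e\otimes H^{\boxtimes k}$ are globally generated. A \textit{form of degree $i$} is a section of $iH$.

\paragraph{The subvariety $Y_1$.} Let $h=(h_1,\ldots,h_{n-m+1})$ be general forms of degree $m+k$. They cut out a smooth $Y_1$ of dimension $m-1$, with at least $k$ points. Let $f=(f_1,\ldots,f_m)$ be general forms, of a degree $a$ large enough for \eqref{eval}. They have no common zero on $Y_1$. Put
$$\theta=f_1h_1,\qquad c=\deg\theta+m+2.$$

\paragraph{The subvariety $Y_2$.} This paragraph is needed only if $t>0$. If $t=0$, we put $Y_2=D=\emptyset$, and all that refers below to $F$, $f'$, $h'$, $w_0$, $\Omega_2$ or $\rho_2$ is to be omitted.

Let $W\subset X$ be cut out by $n-m-1$ general linear forms. Then $C=W\cap\{f=0\}$ is a smooth irreducible curve. Take general linear forms $z_0,z_1,z_2$. The map $(\lambda,\zeta)=(z_1/z_0,z_2/z_0)$ is dominant on $W$, and sends $C$ birationally to a curve $\varphi=0$ as in \S2. For all but finitely many $v$, the hyperplane section $W_v=W\cap\{z_1=vz_0\}$ is smooth and irreducible, is not contained in $\{\theta=0\}$, and meets $C$ transversally in points with $z_0\neq0$ that correspond bijectively to $D_{\{v\}}$.

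Apply Proposition \ref{interp}, avoiding the other values of $v$. Put $Y_2=\bigcup_{v\in B}W_v$. It is reduced of dimension $m$, and is cut out by the sequence $h'$ consisting of the equations of $W$ and $\prod_{v\in B}(z_1-vz_0)$. The scheme $D=Y_2\cap\{f=0\}$ is reduced and is identified with $D_B$. Each $u\in D$ lies on a single component of $Y_2$, which we call $W(u)$.

Clearing denominators and homogenizing, we turn $F$ into a section $F(x;y)$ on $X\times X^D$. It is a form of degree $|B|-c$ in $x$, and of some degree $e'$ in each $y_u$, and it satisfies
\begin{equation}\label{Fvan}
F(y_u;y)=0\quad\text{for all }u\in D\text{ and all }y\in\prod_{u'\in D}W(u').
\end{equation}
Let $F_0$ be the form in $x$ obtained by setting $y_u=u$ for all $u$. It is nonzero on $W$ and has degree less than $|B|$, so it is nonzero on some $W_v$. Finally, let $f'=(f'_0,\ldots,f'_m)$ be general forms, of a degree $a'$ large enough for \eqref{eval} on $Y_2$. They have no common zero on $Y_1\cup Y_2$.

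\paragraph{The points.} Choose distinct points $x_1,\ldots,x_t\in Y_2$ and $x_{t+1},\ldots,x_k\in Y_1$, with $(\theta F_0)(x_b)\neq0$ for $b\leq t$. Then choose:
\begin{itemize}
\item linear forms $g_1,\ldots,g_k$ with $g_\beta(x_b)=\delta_{\beta b}$;
\item $s\in H^0(\I_\Delta^e\otimes H^{\boxtimes k})$ with $s(x_1,\ldots,x_k)\neq0$;
\item $\Omega_1\in H^0(K_X+(\sum\deg h_i-m)H)$ and $\Omega_2\in H^0(K_X+(n-m)H)$, nonzero at all the $x_b$;
\item forms $\kappa_b$ satisfying \eqref{eval} at $x_b$, for $(f',h')$ if $b\leq t$ and for $(f,h)$ if $b>t$.
\end{itemize}

\subsection{Subspaces of $V$}

Now let $d$ be large. Let $I\subset V$ be the space of sections vanishing on $Y_1\cup Y_2$, and let $J\subset V$ be the space of sections lying in the ideal sheaf $(f)\cap(f')$. The two ideal sheaves add up to $\I_D$. By Serre vanishing, $V_D:=I+J$ equals $H^0(\I_D\otimes L)$ and has codimension $|D|$. Moreover
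$$\dim V/I\in O(d^{\lceil q/k\rceil-1}),\qquad\dim V/J\in O(d^{\,n-m}).$$
It therefore suffices to prove the theorem for
\begin{equation}\label{range}
\dim V/I\leq p\leq\dim J-q.
\end{equation}

With $\bar w_0,\ldots,\bar w_m$ general, put
$$w_0=f'_0\bar w_0\in H^0(L-(\deg\theta+1)H),\qquad w_i=f_if'_i\bar w_i\in H^0(L-H)\quad(1\leq i\leq m).$$
Any $j$ of the $f_i$ cut $Y_1$ in codimension $j$. The same holds for $Y_2$, because $D$ is finite. Since the $f'_i$ and $\bar w_i$ are general, $w_1,\ldots,w_m$ have no common zero on $Y_1$, and $w_0,\ldots,w_m$ have none on $Y_2$.

Let $U\subset J$ be spanned by the $q$ sections
\begin{equation}\label{basisU}
g_\beta w_i\quad(1\leq\beta\leq k,\ 1\leq i\leq m),\qquad g_\beta\theta w_0\quad(1\leq\beta\leq t).
\end{equation}
These are linearly independent, because a general $\bar w_i$ divides no nonzero element of a given subspace of dimension at most $q$. By \eqref{range}, we can enlarge $U$ to a subspace of $J$ of dimension $p+q$ that maps onto $V_D/I$. This gives a decomposition
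$$V_D=U\oplus V_1\oplus V_2,\qquad V_1\subset J,\quad\dim V_1=p,\quad V_2\subset I.$$

\subsection{A cycle with coefficients in $S/I_k$}

By Serre vanishing there are linear maps $\alpha_i:J\to H^0(L-aH)$ and $\alpha'_i:J\to H^0(L-a'H)$ with
$$v=\sum_{i=1}^mf_i\,\alpha_i(v)=\sum_{i=0}^mf'_i\,\alpha'_i(v)\quad\text{for all }v\in J.$$
We choose them so that their only nonzero values on the basis \eqref{basisU} are
\begin{equation}\label{values}
\begin{aligned}
\alpha_i(g_\beta w_i)&=g_\beta w_i/f_i,&\qquad\alpha_1(g_\beta\theta w_0)&=g_\beta h_1w_0,\\
\alpha'_i(g_\beta w_i)&=g_\beta w_i/f'_i,&\alpha'_0(g_\beta\theta w_0)&=g_\beta\theta w_0/f'_0.
\end{aligned}
\end{equation}
Consider elements of $\bw^\bullet J$ with coefficients in the ring $\big(\bigoplus_{i,j}H^0(iL+jH)\big)^{\otimes k}$. Let $\iota_{b,i}$ be contraction with $\alpha'_i$ if $b\leq t$, and with $\alpha_i$ if $b>t$, the value being multiplied into the $b$-th factor. These are $q$ anticommuting operators of square zero, and $\partial$ is a combination of them with coefficients $f'_i$ or $f_i$. So their product $\Gamma$ satisfies $\partial\Gamma=0$. Therefore
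$$z=s\cdot(\kappa_1\otimes\cdots\otimes\kappa_k)\cdot\Gamma(\det U\wedge\det V_1)$$
is a cycle. The multiples of $H$ cancel, so $z$ lies in $\bw^pV\otimes R_{m+1}^{\otimes t}\otimes R_m^{\otimes(k-t)}$. Its coefficients are divisible by $s$. By Lemma \ref{descent},
$$\bar z=\sum_{\sigma\in\mathfrak S_k}\sigma z$$
is a cycle in $\bw^pV\otimes(S/I_k)_q$.

\subsection{A cycle with coefficients in $N^*$}

Define $\rho_1\in R_m^*$ and, for each form $\Phi$ of degree $|B|-c$, define $\rho_2(\Phi)\in R_{m+1}^*$ by
$$\rho_1(\phi)=\Res[\phi\,\Omega_1\,|\,w_1,\ldots,w_m,h],\qquad
\rho_2(\Phi)(\phi)=\Res[\phi\,\Phi\,\Omega_2\,|\,w_0,\ldots,w_m,h'].$$
The degrees match by the choices of $c$, $\Omega_1$ and $\Omega_2$. By Fact 4, these elements of the module $R^*$ are killed by $I$. They are also killed by $U$, since each section in \eqref{basisU} is divisible by a denominator of each residue.

View $V^{\otimes D}$ as the space of sections of $L^{\boxtimes D}$ on $X^D$. For $u\in D$, choose $\tau_u\in H^0(L-te'H)$ that is nonzero at $u$, and vanishes on $Y_1$, on $D\setminus\{u\}$, and on the components of $Y_2$ other than $W(u)$. Define $\Psi\in V^{\otimes D}\otimes N_q^*$ by
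$$\Psi(y)=\prod_{u\in D}\tau_u(y_u)\cdot\rho_2\big(F(\,\cdot\,;y)\big)^{\otimes t}\otimes\rho_1^{\otimes(k-t)},$$
extended by zero to the other multidegrees of $N_q$. Apply to each factor $V$ a projection $V\to V$ with kernel $I$, and let $\Theta_D\in\bw^{|D|}V\otimes N_q^*$ be the image of the result.

\begin{lem}\label{dual}
The element $\Theta=\det U\wedge\det V_2\wedge\Theta_D$ is a cycle.
\end{lem}

\begin{proof}
Both $U$ and $V_2$ kill the coefficients of $\Theta_D$, so it is enough to show that $\partial\Theta_D=0$. Fix $u$, and let the $u$-th factor of $\Psi$ act on $N^*$. The projection does not affect this action, because $I$ kills the coefficients. So it is enough to show that the result vanishes when all the other $y_{u'}$ lie in $Y_1\cup Y_2$. Because of the factors $\tau_{u'}$, we may assume that $y_{u'}\in W(u')$.

Denote the variables of the $k$ residues by $\xi=(\xi_1,\ldots,\xi_k)$. Acting in the $b$-th factor of $N$ amounts to substituting $y_u=\xi_b$. The numerator then contains the factor
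$$\tau_u(\xi_b)\cdot\prod_{b'\leq t}F(\xi_{b'};y)\big|_{y_u=\xi_b}.$$
This vanishes for all $\xi\in Y_2^t\times Y_1^{k-t}$. Indeed $\tau_u(\xi_b)=0$ unless $b\leq t$ and $\xi_b\in W(u)$, and in that case $F(\xi_b;y)=0$ by \eqref{Fvan}. The product of the residues depends only on the restriction of the numerator to the reduced scheme $Y_2^t\times Y_1^{k-t}$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvan}]
By Fact 2 it remains to show that $\langle\bar z,\Theta\rangle\neq0$. For reasons of multidegree only $\sigma\in\mathfrak S_t\times\mathfrak S_{k-t}$ contribute, and these fix $\Theta$. So we need $\langle z,\Theta\rangle\neq0$.

After wedging with $\det U$, the only term of $\Gamma(\det U\wedge\det V_1)$ that survives is $\Gamma(\det U)\det V_1$. After wedging with $\det V_D$, only the image of $\Theta_D$ in $\det(V/V_D)\otimes N_q^*$ matters. By the choice of the $\tau_u$, this image is a nonzero multiple of $\rho=\rho_2(F_0)^{\otimes t}\otimes\rho_1^{\otimes(k-t)}$. Thus $\langle z,\Theta\rangle$ is a nonzero multiple of
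\begin{equation}\label{number}
\rho\big(s\cdot(\kappa_1\otimes\cdots\otimes\kappa_k)\cdot\Gamma(\det U)\big).
\end{equation}
Now $\Gamma(\det U)$ is a signed sum over the ways of matching the operators $\iota_{b,i}$ with the sections \eqref{basisU}. By \eqref{values}, in a nonzero term the $t$ operators $\iota_{b,0}$ use up the sections $g_\beta\theta w_0$, and every other $\iota_{b,i}$ is matched with some $g_\beta w_i$. Cancel $w_i/f'_i$ in the first $t$ residues and $w_i/f_i$ in the others. By \eqref{eval}, the $b$-th residue becomes evaluation at $x_b$. Since $g_\beta(x_b)=\delta_{\beta b}$, exactly one matching contributes, and \eqref{number} equals
$$\pm\,s(x_1,\ldots,x_k)\cdot\prod_{b\leq t}(\theta F_0\Omega_2)(x_b)\cdot\prod_{b>t}\Omega_1(x_b).$$
This is nonzero.
\end{proof}

\begin{rmk}
The nonvanishing holds for every graded $S$-module between $S/I_k$ and $N$. Since $N$ is a normal domain, this includes the section ring of $\O_{\sigma_k}(1)$ and the normalization of $S/I_k$.
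\end{rmk}

\section{Asymptotic vanishing}

In this section we prove:

\begin{thm}\label{van}
Assume that $n\leq2$ or $k\leq2$. Fix $j\geq1$ and $q>kj$. There is $c>0$ such that for large $d$, we have $K_{p,q}(k;d)=0$ for all $p\leq c\,d^j$.
\end{thm}

The statement in the introduction is the case $j=\lceil q/k\rceil-1$.

\subsection{A complex on a product of lines}

Regard $\P=\P^\nu$ as the space of effective divisors of degree $\nu$ on $\P^1$, with hyperplane class $H$. Let $T=(\P^1)^{k\nu}$, with coordinates $z_{b,s}$ for $1\leq b\leq k$ and $1\leq s\leq\nu$. Let $\epsilon_{b,s}$ be the class of $\O(1)$ from the corresponding factor. Define $x_b:T\to\P$ by $x_b=\sum_sz_{b,s}$, and let $\I_b$ be the ideal of its graph in $T\times\P$. Fix $e\geq1$ and put
$$\mathcal J=\I_1^{\otimes e}\otimes\cdots\otimes\I_k^{\otimes e},\qquad \widehat M=R\pr_{T*}\mathcal J(\ell H),$$
where the tensor products are derived.

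\begin{prop}\label{lines}
For large $\ell$, we have $\widehat M\in D^{\leq0}$. Given a coherent sheaf $\mathcal E$ on $T$ and $j\geq1$, there is $c>0$ such that for large $\ell$ and every nef line bundle $\mathcal N$,
$$H^i\big(T,\ \mathcal E\otimes\mathcal N\otimes\widehat M^{\otimes p}\otimes\O(\ell,\ldots,\ell)\big)=0\quad\text{if }i>k(j-1)\text{ and }p\leq c\,\ell^j.$$
\end{prop}

\begin{proof}
Put $\gamma=\ell/(2k+2)$. Call a line bundle on $T$ \textit{admissible} if for each $b$ there is an index $s_b$ such that its degree in $z_{b,s}$ is at least $\gamma$ for $s<s_b$, at least $-e\nu$ for $s=s_b$, and zero for $s>s_b$.

\paragraph{The pieces of $\widehat M$.} We claim that for large $\ell$, the complex $\widehat M$ is built from objects $\mathcal L[u]$ with $\mathcal L$ admissible and $u\geq0$. Let $\Lambda_{b,s}\subset T\times\P$ be the locus of divisors containing $z_{b,1}+\cdots+z_{b,s}$. It is isomorphic to $T\times\P^{\nu-s}$, and the hyperplane class of the second factor is $H-\epsilon_{b,1}-\cdots-\epsilon_{b,s}$. These loci descend from $\Lambda_{b,0}=T\times\P$ to the graph $\Lambda_{b,\nu}$, each being a divisor in the previous one. So $\I_b$ is built from the sheaves
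$$\O_{\Lambda_{b,s-1}}(-\Lambda_{b,s})=\O_{\Lambda_{b,s-1}}\big(-H+\epsilon_{b,1}+\cdots+\epsilon_{b,s-1}-(\nu-s+1)\epsilon_{b,s}\big),\qquad1\leq s\leq\nu.$$
Hence $\mathcal J$ is built from tensor products of such sheaves, with $e$ factors for each $b$.

Take one such product. Let $s_b$ be the largest index that occurs for $b$, and let $T'$ be the product of the factors $(b,s)$ of $T$ with $s<s_b$. The product has the form $\mathcal C(-\sum_bm_b\epsilon_{b,s_b})$, where $0\leq m_b\leq e\nu$, and $\mathcal C\in D^{\leq0}$ comes from $T'\times\P$ and is supported on $\Lambda=\bigcap_b\Lambda_{b,s_b-1}$. Let $\epsilon$ be the class of $\O(1,\ldots,1)$ on $T'$. On $\Lambda\subset T'\times\P$, the class $kH-\epsilon$ is nef and $H+\epsilon$ is ample. So $(2k+1)H-\epsilon$ is ample there.

Put $\ell'=\lfloor\ell/(2k+1)\rfloor$ and $\mathcal C'=R\pr_{T'*}\mathcal C(\ell H-\ell'\epsilon)$. Let $\alpha$ range over the multidegrees on $T'$ with entries $0$ or $1$. By Serre vanishing on $\Lambda$, we have $H^i(T',\mathcal C'(-\alpha))=0$ for $i>0$ and large $\ell$. By Beilinson's argument with the Koszul resolution of the diagonal of $T'$, the complex $\mathcal C'$ is built from the objects $R\Gamma(\mathcal C'(-\alpha))\otimes\O(-\alpha)[|\alpha|]$. Thus it is built from objects $\O(-\alpha)[u]$ with $u\geq0$. Since $\ell'-1\geq\gamma$, the claim follows.

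\paragraph{Negative degrees.} Resolve $\mathcal E$ by a finite complex of sums of line bundles. By the claim, it suffices to prove the vanishing for a product of $p$ admissible bundles with one bundle whose degrees are all at least $\gamma$. Fix $b$, and let $p_s$ be the number of admissible factors with $s_b=s$. The degree of the product in $z_{b,s}$ is at least
$$\gamma\Big(1+\sum_{s'>s}p_{s'}\Big)-e\nu\,p_s.$$
If this is negative, then $p_s>(\gamma/e\nu)(1+\sum_{s'>s}p_{s'})$. If it is negative for $j$ values of $s$, it follows that $p>(\gamma/e\nu)^j$. So for $p\leq(\gamma/e\nu)^j$ the product has at most $k(j-1)$ negative degrees, and the K\"unneth formula finishes the proof.
\end{proof}

\subsection{$\bw^pM$ via $\widehat M$}

We use the notation of Fact 7, and assume that $n\leq2$ or $k\leq2$. We first localize Fact 7.ii).

\begin{lem}\label{local}
Fix $a\geq0$. For large $d$, we have $R^i\chi_*(\bw^aM\otimes\mathcal A)=0$ for $i>0$.
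\end{lem}

\begin{proof}
On $X^{[k]}\times X^a$, take the tensor product of $(\det\pr_*\O_\Xi)^{\otimes2}$ with the $a$ pullbacks of $\I_\Xi$. Let $\mathcal S$ be the alternating part of its derived direct image on $X^{(k)}\times X^{(a)}$. It does not depend on $d$. By the K\"unneth formula,
$$R\chi_*\big(\bw^aM\otimes\mathcal A\big)=R\pr_{X^{(k)}*}\big(\mathcal S\otimes(L^{(k)}\boxtimes L^{(a)})\big).$$
For large $d$, the sheaves $\mathcal H^i(\mathcal S)\otimes(L^{(k)}\boxtimes L^{(a)})$ are globally generated, and have no higher cohomology and no higher direct images on $X^{(k)}$. So Fact 7.ii) forces $\mathcal H^i(\mathcal S)=0$ for $i>0$, and the lemma follows.
\end{proof}

\begin{prop}\label{hilb}
Fix $j\geq1$. There is $c>0$ such that for large $d$,
$$H^i\big(X^{[k]},\bw^pM\otimes\mathcal A\big)=0\quad\text{if }i>k(j-1)\text{ and }p\leq c\,d^j.$$
\end{prop}

\begin{proof}
Embed $X$ in $\P=\P^\nu$ by a very ample multiple $H$ of $A$. Treating finitely many residue classes of $d$ separately, we may write $L=L'+\ell H$ with $L'$ fixed and globally generated. Put $V'=H^0(X,L')$ and
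$$\mathcal K=\ker\big(V'\otimes\O_{X^{[k]}\times\P}\to\O_\Xi\otimes L'\big).$$
This sheaf is flat over $X^{[k]}$. For large $\ell$, the map $V'\otimes H^0(\O_\P(\ell))\to V$ is onto, so $M'=R\pr_*\mathcal K(\ell H)$ is the direct sum of $M$ and a trivial bundle. Lemma \ref{local} therefore holds for $M'$, and it suffices to prove the proposition for $M'$. Regard $\chi$ as a map to $\P^{(k)}$. Then $\mathcal A=\mathcal A'\otimes\chi^*(\ell H)^{(k)}$, with $\mathcal A'$ fixed.

\paragraph{Base change.} The map $\pi=(x_1,\ldots,x_k):T\to\P^{(k)}$ is the quotient by a finite group. Hence, for a vector bundle $\mathcal W$ on $X^{[k]}$, the group $H^i(\mathcal W)$ is a summand of $H^i(T,\pi^*R\chi_*\mathcal W)$. Let $\mathcal P_\infty\in D^{\leq0}$ be the derived pullback to $X^{[k]}\times T$ of the structure sheaf of the graph of $\pi$. By the projection formula,
$$\pi^*R\chi_*\mathcal W=R\pr_{T*}(\mathcal P_\infty\otimes\mathcal W).$$
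Truncate $\mathcal P_\infty$ to degrees at least $-\dim(X^{[k]}\times T)$. In nonnegative degrees, this changes neither the cohomology sheaves nor the hypercohomology of the right side. The truncation is bounded and coherent, and is supported on the fiber product of $\chi$ and $\pi$. So it is the direct image of a bounded coherent complex on some infinitesimal neighborhood $Z$ of the fiber product (see \cite[Lem. 7.40]{R}). Let $\mathcal P\in D^{\leq0}$ be the tensor product of this complex with $\mathcal A'$, and let $g:Z\to T$ be the projection. Neither $Z$ nor $\mathcal P$ depends on $\ell$.

Lemma \ref{local} gives, for each fixed $a$ and large $\ell$,
\begin{equation}\label{ampl}
Rg_*\big(\mathcal P\otimes\bw^aM'\big)\in D^{\leq0}.
\end{equation}
We have to prove the vanishing of
\begin{equation}\label{goal}
H^i\big(Z,\ \mathcal P\otimes\bw^pM'\otimes g^*\O(\ell,\ldots,\ell)\big).
\end{equation}

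\paragraph{Comparison.} Over $Z$, the family $\Xi$ lies set-theoretically in the union of the graphs of the $x_b$. Choose $e$ so that $\I_1^e\cdots\I_k^e$ annihilates its structure sheaf. On $Z\times\P$, multiplication then defines a map $V'\otimes\mathcal J\to\mathcal K$, which is an isomorphism away from the graphs. Its cone $\mathcal Q\in D^{\leq0}$ is perfect, is supported on the graphs, and does not depend on $\ell$. Pushing forward gives a triangle of perfect complexes on $Z$,
$$V'\otimes g^*\widehat M\to M'\to Q,\qquad Q=R\pr_{Z*}\mathcal Q(\ell H)\in D^{\leq0}.$$
Put $\mathcal G_a=Rg_*(\mathcal P\otimes\bw^aQ)$. By Fact 6, the vanishing of \eqref{goal} follows from that of
\begin{equation}\label{pieces}
H^i\big(T,\ \mathcal G_a\otimes\bw^{p-a}(V'\otimes\widehat M)\otimes\O(\ell,\ldots,\ell)\big),\qquad0\leq a\leq p.
\end{equation}

\paragraph{Large $a$.} The support of $\mathcal Q$ is finite over $Z$. So the fibers of $\mathcal H^0(Q)=\pr_{Z*}\mathcal H^0(\mathcal Q)(\ell H)$ have dimension at most some $a_0$ independent of $\ell$. Locally, $Q$ is then a complex of free modules in nonpositive degrees, whose term of degree zero has rank at most $a_0$. Therefore $\bw^aQ\in D^{\leq a_0-a}$. Computing on $Z$, we see that \eqref{pieces} vanishes for all $i>0$ once $a\geq a_0+\dim Z$.

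\paragraph{Small $a$.} Fix one of the finitely many remaining values of $a$. By Fact 6 for the rotated triangle, $\bw^aQ$ is built from the objects $\bw^{a-u}M'\otimes g^*\Sym^u(V'\otimes\widehat M)[u]$. Hence $\mathcal G_a\in D^{\leq0}$ by \eqref{ampl}.

Let $\mathcal Q_a$ be the derived direct image on $T\times\P^a$ of the tensor product of $\mathcal P$ with the $a$ pullbacks of $\mathcal Q$ to $Z\times\P^a$. It does not depend on $\ell$, and it is supported on the union of the graphs of the maps $(x_{b_1},\ldots,x_{b_a})$, which is finite over $T$. The complex $\mathcal G_a$ is a summand of
$$Rg_*(\mathcal P\otimes Q^{\otimes a})=R\pr_{T*}\big(\mathcal Q_a\otimes\O_\P(\ell)^{\boxtimes a}\big).$$
Filter each cohomology sheaf of $\mathcal Q_a$ by sheaves on single graphs. We find that each cohomology sheaf of $\mathcal G_a$ is a summand of a sheaf built from sheaves $\mathcal E\otimes\mathcal N$. Here $\mathcal N=\bigotimes_ux_{b_u}^*\O(\ell)$ is nef, and $\mathcal E$ belongs to a finite list independent of $\ell$.

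Finally, $\bw^{p-a}(V'\otimes\widehat M)$ is a summand of a sum of copies of $\widehat M^{\otimes(p-a)}$. Since $\mathcal G_a\in D^{\leq0}$, Proposition \ref{lines} shows that \eqref{pieces} vanishes for $i>k(j-1)$ and $p\leq c\,\ell^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Resolving $\Sym^aE$ by the bundles $\bw^uM\otimes\Sym^{a-u}V$, we get from Fact 7.ii) that $\Sym^aE\otimes\mathcal A$ has no higher cohomology for $a\leq q$ and large $d$. Twist the exact sequence
$$0\to\bw^{p'}M\to\bw^{p'}V\otimes\O\to\bw^{p'-1}V\otimes E\to\cdots\to\Sym^{p'}E\to0$$
by $\mathcal A$, where $p'=p+q-k$. By Fact 7.i), taking cohomology gives
$$K_{p,q}(I_{k-1}/I_k)\simeq H^{q-k}\big(X^{[k]},\bw^{p+q-k}M\otimes\mathcal A\big).$$
Since $q-k>k(j-1)$, Proposition \ref{hilb} shows that this is zero for $p\leq c\,d^j$, after decreasing $c$. The same argument applies to each $k'\leq k$, because $q>k'j$. The module $S/I_k$ has a filtration with quotients $\C$ and $I_{k'-1}/I_{k'}$ for $1\leq k'\leq k$, and $K_{p,q}(\C)=0$ for $q>0$. The theorem follows.
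\end{proof}

\begin{rmk}
The assumption on $n$ and $k$ enters only through Fact 7. Two finer points are not decided here. We do not claim that the exponent in the upper bound of Theorem \ref{nonvan} is optimal. Also, for $kn<q\leq k(n+1)$, Theorem \ref{van} gives vanishing on an initial segment of positive proportion, but it does not locate the nonzero entries that these rows may have.
\end{rmk}

\end{document}
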